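\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Particle approximation of normalizing constants and the exact
moment threshold for a linear number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard rule for particle filters is to take the number of particles
proportional to the number $n$ of time steps. We find the exact range of
validity of this rule when the only information on the model is a bound on
the moments of order $q$ of its normalized Feynman-Kac semigroup. The rule
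is valid if and only if $q\geq(3+\sqrt5)/2$. For smaller $q>1$, the
worst-case number of particles has order $(n/\log n)^{1/q+1/(q-1)}$. The
upper and lower bounds differ by a factor depending only on $q$. No mixing,
drift or boundedness condition is used.

We then turn to Fleming-Viot particle systems in continuous time, with soft
or hard killing. We show that the same threshold and the same orders govern
the estimation of a small survival probability $p$, with $\log(1/p)$ in
place of $n$.
\end{abstract}

\noindent\textit{Key words:} interacting particle system, particle filter,
Feynman-Kac formula, Fleming-Viot process, rare event.

\noindent\textit{MSC 2020 subject:} Primary 65C35, 60K35; secondary 65C05.

\section{Introduction}

Let $(X_s)_{0\leq s<n}$ be a Markov chain and let $G_0,\dots,G_{n-1}$ be
non-negative functions. We are interested in the normalizing constants
\begin{equation}\label{eqZ}
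Z_t=\E\Big(\prod_{s<t}G_s(X_s)\Big),\qquad 0\leq t\leq n,
\end{equation}
which we suppose positive and finite. Depending on the context, $Z_n$ is a
likelihood, a partition function or the probability of a rare event. It is
commonly computed with a system of $N$ particles, which move as the chain
$X$ and are selected at each step according to the weights $G_s$. The
product of the successive mean weights is an unbiased estimator $Z^N_n$ of
$Z_n$ (see \cite{DM}). We ask how large $N$ must be for $Z^N_n/Z_n$ to be
close to $1$.

The answer involves the probability measures $\eta_s$ and the functions
$h_{s,t}$ defined, for $0\leq s<t\leq n$, by
\begin{equation}\label{eqh}
\eta_s(f)=\frac1{Z_s}\E\Big(f(X_s)\prod_{u<s}G_u(X_u)\Big),\qquad
h_{s,t}(x)=\frac{Z_s}{Z_t}\,
\E\Big(\prod_{s\leq u<t}G_u(X_u)\,\Big|\,X_s=x\Big).
\end{equation}
We have $\eta_s(h_{s,t})=1$. In filtering terms, $h_{s,t}$ is the density
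of a smoothing distribution with respect to the predictive distribution
$\eta_s$. For multinomial selection and bounded weights, the central limit
theorem for $\sqrt N(Z_n^N/Z_n-1)$, with $n$ fixed, has variance
$\sum_{s<n}(\eta_s(h_{s,n}^2)-1)$, see \cite{DM}. This suggests that $N$
should be proportional to $n$ as soon as the functions $h_{s,t}$ have
bounded second moments. This \emph{linear rule} is used, for instance, to
tune particle Markov chain Monte Carlo methods \cite{ADH}.

The linear rule was proved by C\'erou, Del Moral and Guyader \cite{CDG}
under conditions which make the $h_{s,t}$ uniformly bounded, and B\'erard,
Del Moral and Doucet \cite{BDD} described the regime where $N/n$ converges.
Such conditions rarely hold on non-compact spaces. Whiteley, Kantas and
Jasra \cite{WKJ} and Whiteley \cite{Wh} replaced them by multiplicative
drift and local minorization conditions. Results which rest on moments
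rather than on mixing have required more particles. Aldous and Vazirani
\cite{AV} proved that their ``go with the winners'' algorithm succeeds in
time polynomial in $n$ and in an imbalance parameter, which is
$\max_{s<t}\eta_s(h^2_{s,t})$ in our notation. Golowich \emph{et al.}
\cite{Go} recently obtained a sampling guarantee with $N$ of order $n^2$.
They assume a one-step coverage bound and a second moment bound which
involves only the terminal time. These works leave open how much
integrability of the $h_{s,t}$ the linear rule needs, and even whether some
finite moment is enough.

We answer this question in Section \ref{sec2}. For $q>1$ and $n\geq2$, set
\begin{equation}\label{eqPhi}
q_*=\frac{3+\sqrt5}2,\qquad \alpha=\frac1q+\frac1{q-1},\qquad
\Phi_q(n)=\begin{cases}(n/\log n)^{\alpha}&\text{if }q<q_*,\\
n&\text{if }q\geq q_*.\end{cases}
\end{equation}
Here $q_*=2.618\ldots$ is the value of $q$ at which $\alpha=1$. We prove
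that, over all models such that $\eta_s(h_{s,t}^q)\leq\kappa^{q-1}$ for
$s<t$, where $\kappa\geq2$, a number of particles of order
$\kappa\,\Phi_q(n)$ is necessary and sufficient. In particular, third
moments give
\begin{equation*}
\E\left|\frac{Z^N_n}{Z_n}-1\right|\leq14\sqrt{\frac{\kappa n}N}
\end{equation*}
with no other assumption on the model. For $2\leq q<q_*$, on the contrary,
the asymptotic variance is at most $\kappa t$ at every time $t$, and yet a
system of $n^{1+c}$ particles can die out with high probability, for some
$c=c(q)>0$.

The upper bound cannot be obtained from the variance of $Z^N_n/Z_n$, which
is unbounded over this class. We truncate under the target law, as
Chatterjee and Diaconis \cite{CD} do for importance sampling. The truncated
second moment is controlled by a linear recursion along a single path. This
recursion is a form of the coalescent expansion of \cite{CDG}, and a
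similar expansion along a fixed path appears in the work of Andrieu, Lee
and Vihola \cite{ALV}. Our main tool is a deterministic estimate for its
solution, in which the value $q_*$ appears.

Section \ref{sec3} deals with the Fleming-Viot system of \cite{BHM}, where
a killed particle jumps at once to the position of another one. Following
Villemonais \cite{V11}, one multiplies the mass of the system by $1-1/N$ at
each jump. The remaining mass estimates the survival probability $p$ of the
underlying process. The general non-asymptotic bounds of \cite{V14,CDGR}
give an absolute error of order $N^{-1/2}$, so they guarantee relative
accuracy when $N\gg p^{-2}$. Under the moment condition above, we prove
that $N\gg\kappa\,\Phi_q(\log(1/p))$ is enough, and that this dependence on
$p$ is optimal for every $q$.

\section{A general particle system with selection}\label{sec2}

\subsection{Construction of the particle system}

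The chain $X$ takes its values in arbitrary measurable spaces and need not
be homogeneous. Its transition kernel from time $s-1$ to time $s$ is
denoted by $M_s$. Given $N\geq1$, the system $(\xi^1_s,\dots,\xi^N_s)_{s<n}$
is obtained by the following steps.
\begin{itemize}
\item The particles $\xi_0^1,\dots,\xi_0^N$ are independent copies of $X_0$.
\item At time $s$, particle $i$ has weight
$\omega^i_s=G_s(\xi^i_s)/\sum_jG_s(\xi^j_s)$. It receives a random number
$\nu_s^i$ of children, with $\sum_i\nu^i_s=N$.
\item The children move independently with the kernel $M_{s+1}$. Their
positions are $\xi^1_{s+1},\dots,\xi^N_{s+1}$.
\end{itemize}
We set
\begin{equation*}
Z^N_t=\prod_{s<t}\Big(\frac1N\sum_{i=1}^NG_s(\xi^i_s)\Big).
\end{equation*}
If all the $G_s(\xi_s^i)$ vanish, the system dies out and $Z^N_t=0$ for
$t>s$. Let ${\cal F}_s$ be the $\sigma$-field generated by the construction
up to and including the positions at time $s$, and let ${\cal F}_{-1}$ be
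trivial.

\begin{hypothesis}\label{H1}
For all $s,i,j$,
\begin{equation*}
\E(\nu^i_s\,|\,{\cal F}_s)=N\omega^i_s\qquad\text{and}\qquad
\E\big(\nu^i_s(\nu^j_s-\one_{i=j})\,|\,{\cal F}_s\big)
\leq N^2\omega^i_s\omega^j_s.
\end{equation*}
\end{hypothesis}

\begin{remark}
The second condition follows from the first one when the parents
$A_1,\dots,A_N$ of the $N$ children are conditionally independent. Indeed,
its left-hand side is then
$\sum_{k\neq l}\PP(A_k=i\,|\,{\cal F}_s)\PP(A_l=j\,|\,{\cal F}_s)$. This
covers multinomial, residual and stratified selection. For weights $G_s$ in
$\{0,1\}$, it also covers the rule which sends each killed particle to a
uniformly chosen survivor.
\end{remark}

Our only assumption on the model is a moment bound, which needs to hold
only on average over $s$.

\begin{hypothesis}\label{H2}
The numbers $q>1$ and $\kappa\geq1$ satisfy
\begin{equation*}
\frac1n\sum_{s=0}^{n-1}\ \max_{s<t\leq n}\eta_s(h_{s,t}^q)\leq\kappa^{q-1}.
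\end{equation*}
\end{hypothesis}

\begin{remark}\label{remMono}
Let $1<\tilde q<q$. Since $h_{s,t}\eta_s$ is a probability measure,
Jensen's inequality gives
$\eta_s(h_{s,t}^{\tilde q})\leq\eta_s(h_{s,t}^q)^{(\tilde q-1)/(q-1)}$.
Applying Jensen's inequality again to the average over $s$, we see that
Hypothesis \ref{H2} for $(q,\kappa)$ implies Hypothesis \ref{H2} for
$(\tilde q,\kappa)$.
\end{remark}

Besides \eqref{eqPhi}, we use throughout the notation
\begin{equation*}
r=q-1,\qquad q'=q/r,\qquad \beta=\max(1,1/r),\qquad\gamma=\min(1,r)/2.
\end{equation*}
The letters $C_q,c_q,n_q$ stand for positive constants depending only on
$q$.

\begin{theorem}\label{th1}
Let $q>1$.

(i) Under Hypotheses \ref{H1} and \ref{H2}, for all $n\geq2$ and $N\geq1$,
\begin{equation}\label{eqMain}
\E\left|\frac{Z^N_n}{Z_n}-1\right|
\leq C_q\left(\frac{\kappa\,\Phi_q(n)}N\right)^{\gamma}.
\end{equation}
For $q\geq q_*$, the right-hand side can be taken equal to
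$14\sqrt{\kappa n/N}$.

(ii) For all $\kappa\geq2$ and $n\geq n_q$, there is a model on a finite
space, with weights $G_s$ in $\{0,1\}$ and with
$\eta_s(h_{s,t}^q)\leq\kappa^{q-1}$ for all $s<t$, such that
\begin{equation*}
\E\left|\frac{Z^N_n}{Z_n}-1\right|\geq1
\qquad\text{for all }N\leq c_q\,\kappa\,\Phi_q(n)
\end{equation*}
and all selection rules satisfying Hypothesis \ref{H1}. If $q<q_*$, we have
moreover $\PP(Z^N_n=0)\geq1-1/n$ for these values of $N$.
\end{theorem}

\begin{remark}
For $n>r$, there is no $L^2$ version of \eqref{eqMain}. Fix $\Lambda>1$ and
declare at time $0$ that the chain is exceptional with probability
$\Lambda^{-r}$. In that case let the weights be independent, equal to
$\Lambda$ with probability $1/\Lambda$ and to $0$ otherwise. In the other
case let them equal $1$. Then $Z_t=1$, $h_{s,t}=G_s$ and
$\eta_s(h_{s,t}^q)\leq2$. Since
$(N^{-1}\sum_jG_s(\xi_s^j))^2\omega^i_s\geq N^{-2}G_s(\xi^i_s)^2$, an
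induction gives
\begin{equation*}
\E\big((Z^N_n)^2\big)\geq N^{-n}\,\E\Big(\prod_{s<n}G_s(X_s)^2\Big)
\geq N^{-n}\Lambda^{n-r},
\end{equation*}
which tends to infinity with $\Lambda$, for any fixed $N$.
\end{remark}

The proof of (i) has an analytic part, given in Subsection \ref{secVolt} in
a form which we also use in Section \ref{sec3}. We apply it to the particle
system in Subsection \ref{secUp}. The models of (ii) are built in
Subsection \ref{secLow}.

\subsection{A Volterra inequality along one path}\label{secVolt}

\begin{proposition}\label{prVolt}
Let $1<q\leq q_*$ and $\lambda>0$. Let $(k_{s,t})_{0\leq s<t\leq n}$ be
non-negative numbers such that $a_s:=k_{s,n}>0$ for all $s<n$. Define
\begin{equation}\label{eqw}
w_t=1+\sum_{s<t}w_sk_{s,t},\qquad0\leq t\leq n,
\end{equation}
and set
\begin{equation*}
v_t=\sum_{s<t}e^{-q\lambda(t-s)}\frac{k_{s,t}^q}{a_s},\qquad
\Xi=\sum_{t<n}(a_tv_t)^{1/q'},\qquad
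D=n^{\beta-1/r}\Big(\sum_{s<n}a_s^r\Big)^{1/r}.
\end{equation*}
Then
\begin{equation*}
w_n-1\leq2D\exp\left(\lambda n+2\Xi/r\right).
\end{equation*}
\end{proposition}

\begin{proof}
Note that $q'/q=q'-1=1/r$. Set $\tilde w_t=e^{-\lambda t}w_t$ and
$U_t=\sum_{s<t}\tilde w_s^{q'}a_s^{1/r}$. By H\"older's inequality,
\begin{equation*}
\tilde w_t\leq1+\sum_{s<t}\big(\tilde w_sa_s^{1/q}\big)
\big(e^{-\lambda(t-s)}k_{s,t}\,a_s^{-1/q}\big)\leq1+U_t^{1/q'}v_t^{1/q}.
\end{equation*}
Hence $\tilde w_t^{q'}\leq2^{1/r}(1+U_tv_t^{1/r})$ and, for $t<n$,
\begin{equation}\label{eqU}
U_{t+1}\leq U_t\big(1+(2a_tv_t)^{1/r}\big)+(2a_t)^{1/r}.
\end{equation}
The assumption $q\leq q_*$ means exactly that $q'/r=q/(q-1)^2\geq1$. It
follows that $1+x^{q'/r}\leq(1+x)^{q'/r}\leq e^{q'x/r}$ for all $x\geq0$.
We apply this with $x=(2a_tv_t)^{1/q'}\leq2(a_tv_t)^{1/q'}$ and iterate
\eqref{eqU} from $U_0=0$, which gives
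\begin{equation*}
U_n\leq2^{1/r}e^{2q'\Xi/r}\sum_{t<n}a_t^{1/r}.
\end{equation*}
Let $A=\sum_{s<n}a_s^r$. Writing $a_s=a_s^{1/q}a_s^{1/q'}$ and using
H\"older's inequality once more,
\begin{equation*}
w_n-1\leq e^{\lambda n}\sum_{s<n}\tilde w_sa_s
\leq e^{\lambda n}U_n^{1/q'}A^{1/q}
\leq2e^{\lambda n+2\Xi/r}\Big(\sum_{t<n}a_t^{1/r}\Big)^{1/q'}A^{1/q}.
\end{equation*}
The last sum is at most $A^{1/r^2}$ if $r\leq1$. By concavity, it is at
most $n^{1-1/r^2}A^{1/r^2}$ if $r\geq1$. The result follows from the
identities $1/(r^2q')+1/q=1/r$ and $(1-1/r^2)/q'=1-1/r$.
\end{proof}

In the next statement, $\pi$ plays the role of the target law on paths,
$\pi^N$ that of its particle approximation, and $W_t$ that of $Z^N_t/Z_t$.

\begin{proposition}\label{prAbs}
Let $1<q\leq q_*$, $n\geq2$ and $\varepsilon>0$. Let $\pi$ be a probability
measure and $\pi^N$ a random finite measure with mean $\pi$. Let
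$W_0,\dots,W_n$ be non-negative random variables with $W_0=1$ and
$W_n=\pi^N(1)$. Let $(k_{s,t})_{0\leq s<t\leq n}$ be non-negative
measurable functions, with $0<k_{s,n}<\infty$ $\pi$-almost surely. Assume
that
\begin{align}
\E\big(\pi^N(f)W_t\big)&\leq\pi(f)+\sum_{s<t}\E\big(\pi^N(fk_{s,t})W_s\big)
&&\text{for }f\geq0,\ 1\leq t\leq n,\label{eqA}\\
\E\big(\pi^N(f)^2\big)&\leq\pi(f)^2+\sum_{s<n}\E\big(\pi^N(fk_{s,n})W_s\big)
&&\text{for }0\leq f\leq1,\label{eqB}
\end{align}
and that
\begin{equation}\label{eqC}
\sum_{s<n}\ \max_{s<t\leq n}\pi\big(k_{s,t}^q/k_{s,n}\big)
\leq n\varepsilon^r.
\end{equation}
Then, for every $\ell>0$,
\begin{equation}\label{eqEll}
\E|W_n-1|\leq4e^{\ell}(\varepsilon n^\beta)^\gamma
+\frac4r\big(\varepsilon\,(n/\ell)^\alpha\big)^r.
\end{equation}
In particular $\E|W_n-1|\leq C_q(\varepsilon\Phi_q(n))^\gamma$, and one can
take $C_{q_*}=14$.
\end{proposition}

\begin{proof}
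Define the functions $w_t,a_t,v_t,\Xi,D$ as in Proposition \ref{prVolt},
with $\lambda=\ell/n$. They are finite $\pi$-almost surely by \eqref{eqC}.
An induction on $t$ in \eqref{eqA} shows that
$\E(\pi^N(f)W_t)\leq\pi(fw_t)$ for all $f\geq0$. Inserting this in
\eqref{eqB}, we get
$\mathrm{Var}\,\pi^N(B)\leq\pi(\one_B(w_n-1))$ for every measurable set
$B$. Since $|W_n-1|\leq|\pi^N(B)-\pi(B)|+\pi^N(B^c)+\pi(B^c)$, we obtain
\begin{equation}\label{eqTrunc}
\E|W_n-1|\leq\sqrt{\pi(\one_B(w_n-1))}+2\pi(B^c).
\end{equation}
We choose $B=\{D\leq1,\ \Xi\leq r\ell/2\}$. On this set,
$w_n-1\leq2e^{2\ell}D$ by Proposition \ref{prVolt}.

Taking $t=n$ in \eqref{eqC} gives $\sum_s\pi(a_s^r)\leq n\varepsilon^r$,
that is $\pi(D^r)\leq x^r$ with $x=\varepsilon n^\beta$. As
$2\gamma\leq r$, this implies $\pi(D^{2\gamma})\leq x^{2\gamma}$. As
$2\gamma\leq1$, we deduce that
\begin{equation}\label{eqD}
\pi(\one_BD)\leq x^{2\gamma},\qquad
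\pi(D>1)\leq\min(1,x^{2\gamma})\leq x^\gamma.
\end{equation}
Next, \eqref{eqC} and $\sum_{j\geq1}e^{-q\lambda j}\leq1/\lambda$ give
$\sum_t\pi(v_t)\leq n\varepsilon^r/\lambda$. Since
$(a_tv_t)^{1/q'}=(a_t^r)^{1/q}v_t^{1/q'}$, H\"older's inequality yields
\begin{equation*}
\pi(\Xi)\leq\Big(\sum_{t<n}\pi(a_t^r)\Big)^{1/q}
\Big(\sum_{t<n}\pi(v_t)\Big)^{1/q'}\leq n\varepsilon^r(n/\ell)^{1/q'}.
\end{equation*}
We have $1+1/q'=r\alpha$, so that by Markov's inequality
\begin{equation}\label{eqXi}
\pi(\Xi>r\ell/2)\leq\frac2r\big(\varepsilon\,(n/\ell)^\alpha\big)^r.
\end{equation}
Now \eqref{eqEll} follows from \eqref{eqTrunc}, \eqref{eqD} and
\eqref{eqXi}.

Set $y=\varepsilon\Phi_q(n)$. Since $\E|W_n-1|\leq2$, we may assume
$y\leq1$ in the last assertion. If $q=q_*$, then $\alpha=\beta=1$,
$\gamma=1/2$ and $r>1.6$. The choice $\ell=1$ gives the bound
$(4e+4/r)\sqrt y\leq14\sqrt y$. If $q<q_*$, then $\alpha>\beta$. We take
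$\ell=c\log n$ with $c=\gamma(\alpha-\beta)/2$, and the right-hand side of
\eqref{eqEll} becomes
\begin{equation*}
4n^{-c}(\log n)^{\alpha\gamma}y^\gamma+\frac4r\,c^{-r\alpha}y^r
\leq C_q\,y^\gamma.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{th1} (i)}\label{secUp}

By Remark \ref{remMono}, we may assume $q\leq q_*$. Let $\pi$ be the law of
$(X_0,\dots,X_{n-1})$ weighted by $\prod_{s<n}G_s(X_s)/Z_n$. We check the
assumptions of Proposition \ref{prAbs} with
\begin{equation*}
W_t=Z^N_t/Z_t,\qquad k_{s,t}(x_0,\dots,x_{n-1})=h_{s,t}(x_s)/N,\qquad
\varepsilon=\kappa/N.
\end{equation*}
The marginal of $\pi$ at time $s$ is $h_{s,n}\eta_s$. Thus
$0<k_{s,n}<\infty$ $\pi$-almost surely and
$\pi(k_{s,t}^q/k_{s,n})\leq N^{-r}\eta_s(h_{s,t}^q)$, which gives
\eqref{eqC}.

Write $x_{0:s}=(x_0,\dots,x_s)$ and let $\bar\xi^i_s$ be the ancestral line
of $\xi^i_s$. For a non-negative function $g$ of $x_{0:t-1}$ and for
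$0\leq s<t$, set
\begin{align*}
T^t_sg(x_{0:s})&=\frac{Z_s}{Z_t}\,\E\Big(g(X_{0:t-1})
\prod_{s\leq u<t}G_u(X_u)\,\Big|\,X_{0:s}=x_{0:s}\Big),\\
m^t_s(g)&=\frac{W_s}N\sum_{i=1}^NT^t_sg(\bar\xi^i_s),
\end{align*}
with $m^t_s(g)=0$ if $W_s=0$. Set also $m^t_{-1}(g)=\E(T^t_0g(X_0))$. For
$1\leq s<t$, the variable $W_s$ is ${\cal F}_{s-1}$-measurable and
\begin{equation}\label{eqOne}
W_s\sum_i\omega^i_{s-1}\,(M_sT^t_sg)(\bar\xi^i_{s-1})=m^t_{s-1}(g),
\end{equation}
where $M_s$ acts on the last coordinate. By the first part of Hypothesis
\ref{H1}, we therefore have
$\E(m^t_s(g)\,|\,{\cal F}_{s-1})=m^t_{s-1}(g)$ for $0\leq s<t$. Moreover
$m^t_{-1}(1)=1$ and $m^t_{t-1}(1)=W_t$. It follows that
$\pi^N(f):=m^n_{n-1}(f)$ defines a random measure with mean $\pi$ and total
mass $W_n$, and that $\E(\pi^N(f)\,|\,{\cal F}_s)=m^n_s(f)$.

Let $f\geq0$, $0\leq g\leq1$ and $s<t$. We expand $m^n_s(f)m^t_s(g)$ as a
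sum over ordered pairs of particles. Two distinct particles move
independently given their parents, and the number of ordered pairs of
distinct particles with parents $i$ and $j$ is
$\nu^i_{s-1}(\nu^j_{s-1}-\one_{i=j})$. By Hypothesis \ref{H1} and
\eqref{eqOne}, the off-diagonal part of the sum has conditional expectation
at most $m^n_{s-1}(f)m^t_{s-1}(g)$ given ${\cal F}_{s-1}$. This also holds
for $s=0$, by independence. For the diagonal part, we use
$T^t_sg(x_{0:s})\leq h_{s,t}(x_s)$ and find
\begin{equation*}
\frac{W_s^2}{N^2}\sum_iT^n_sf(\bar\xi^i_s)\,T^t_sg(\bar\xi^i_s)
\leq W_s\,m^n_s(fk_{s,t}).
\end{equation*}
Taking expectations and iterating over $s=t-1,\dots,0$, we get
\begin{equation*}
\E\big(\pi^N(f)\,m^t_{t-1}(g)\big)=\E\big(m^n_{t-1}(f)\,m^t_{t-1}(g)\big)
\leq\pi(f)\,m^t_{-1}(g)+\sum_{s<t}\E\big(\pi^N(fk_{s,t})W_s\big).
\end{equation*}
All terms are non-negative, so no integrability is needed. The choice $g=1$
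gives \eqref{eqA}, and the choice $t=n$, $g=f$ gives \eqref{eqB}.
Proposition \ref{prAbs} now implies \eqref{eqMain}.\qed

\begin{remark}
The same bound holds for sampling. Draw a path from $\pi^N/W_n$, or
arbitrarily if $W_n=0$. Since $\pi^N$ has mean $\pi$, the probability that
this path belongs to a set $B$ differs from $\pi(B)$ by at most
$\E|W_n-1|$.
\end{remark}

\subsection{Proof of Theorem \ref{th1} (ii)}\label{secLow}

We will use that a non-negative variable $W$ with mean $1$ satisfies
\begin{equation}\label{eqL1}
\E|W-1|=2-2\,\E(W\wedge1)\geq2-2\,\E\sqrt W.
\end{equation}

\begin{proof}[Proof for $q\geq q_*$]
Let the $X_s$ be independent Bernoulli variables with parameter $1/\kappa$,
and let $G_s(x)=x$. Then $h_{s,t}(x)=\kappa x$ and
$\eta_s(h_{s,t}^q)=\kappa^{q-1}$. The ratio $W_n=Z^N_n/Z_n$ is distributed
as a product of $n$ independent copies of $Y=\kappa S/N$, where $S$ is
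binomial with parameters $N$ and $1/\kappa$.

If $N\leq\kappa$, then $\E|Y-1|\geq2\PP(S=0)\geq1/2$. If $N>\kappa$, the
variance $v$ of $S$ satisfies $v\geq N/(2\kappa)\geq1/2$, and its fourth
central moment is at most $3v^2+v\leq5v^2$. H\"older's inequality then
gives $\E|S-\E S|\geq\sqrt{v/5}$. In both cases,
$(\E|Y-1|)^2\geq\min(1,\kappa/N)/10$. On the other hand,
\begin{equation*}
(\E|Y-1|)^2\leq\E\big((\sqrt Y+1)^2\big)\,\E\big((\sqrt Y-1)^2\big)
\leq8\big(1-\E\sqrt Y\big).
\end{equation*}
Therefore $\E\sqrt{W_n}\leq\exp(-\min(n,\kappa n/N)/80)$. This is at most
$1/e$ if $n\geq80$ and $N\leq\kappa n/80$, and \eqref{eqL1} concludes the
proof.
\end{proof}

For $q<q_*$, each path has to cross about $2\log n$ \emph{gates}, that is,
steps at which survival is very unlikely. The date of each gate is drawn at
time $0$ among $m\approx n/\log n$ possibilities, so only a fraction $1/m$
of the paths meets a gate at a given date. The moment condition allows the
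relative mass of this fraction to rise by a factor $m^{1/q}$ before the
gate, and to fall a factor $m^{1/(q-1)}$ below its usual value after it.
The product of these two factors is $m^\alpha$.

\begin{proof}[Proof for $q<q_*$]
\emph{Definition of the model.} Set
\begin{equation*}
K=\lceil2\log n\rceil,\quad m=\Big\lfloor\frac n{2K+1}\Big\rfloor,\quad
\rho=\frac3{2\kappa}\leq\frac34,\quad
\delta=\frac r2\big(1-(3/4)^r\big)\log\frac54,
\end{equation*}
and $b_+=(\delta m)^{1/q}$, $b_-=(\delta m)^{1/r}$. All the conditions that
we impose on $n$ below depend only on $q$. We take $n$ large enough to have
$b_-\geq b_+\geq1$, and we define
\begin{equation*}
\psi(j)=\begin{cases}\max(1,\,b_+\rho^{|j|})&\text{if }j\leq0,\\
\min(1,\,\rho^{1-j}/b_-)&\text{if }j\geq1.\end{cases}
\end{equation*}
Then $\psi(j+1)\leq\psi(j)/\rho$ for all $j\in\mathbb Z$, and
$\psi(1)/\psi(0)=(\delta m)^{-\alpha}$. Also $\psi(j)=1$ for $|j|\geq L$,
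where $L=1+\log b_-/\log(4/3)$. We take $n$ large enough to have
$L+1\leq m/2$.

For $1\leq k\leq K$, let $I_k=\{(2k-1)m,\dots,2km-1\}$. A \emph{label} is
an element $z=(z_1,\dots,z_K)$ of $I_1\times\dots\times I_K$. We set
\begin{equation*}
u_z(s)=\prod_{k=1}^K\psi(s-z_k),\qquad
\theta_z(s)=\rho\,\frac{u_z(s+1)}{u_z(s)}.
\end{equation*}
The sets $I_k$ are at distance more than $m$ from each other. Hence, for
each $s$, at most one index $k$ can contribute a factor different from $1$
to $u_z(s)$ or $u_z(s+1)$, and this index does not depend on $z$.
Consequently
\begin{equation}\label{eqGate}
u_z(0)=1,\qquad0<\theta_z(s)\leq1,\qquad
\theta_z(z_k)=\rho\,(\delta m)^{-\alpha}.
\end{equation}
The chain is $X_s=(z,e_s)$, where the label $z$ is uniform and does not
change with time. Given $z$, the $e_s$ are independent Bernoulli variables
with parameters $\theta_z(s)$. The weights are $G_s(z,e)=e$.

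\emph{The moment bound.} Let $\bar u(t)=\E(u_z(t))$, so that
$Z_t=\rho^t\bar u(t)$. We have
\begin{equation}\label{equbar}
|\bar u(t)-1|\leq\frac1m\sum_{j\in\mathbb Z}|\psi(j)-1|
\leq\frac{(2L+1)b_+}m\xrightarrow[n\to\infty]{}0,
\end{equation}
uniformly in $t$ and $\kappa$. For integers $i\leq j$, either $i\leq0$ and
$\psi(i)\geq1$, or $i\geq1$ and $\psi(j)\leq1$. Since
$b_+^q=b_-^r=\delta m$, both cases give
\begin{equation*}
\psi(i)^{-r}\psi(j)^q\leq1+\delta m\big(\rho^{q|j|}\one_{j\leq0}
+\rho^{r(i-1)}\one_{i\geq1}\big).
\end{equation*}
The $z_k$ are independent and uniform on disjoint sets of size $m$. Using
$1+x\leq e^x$ and summing the two geometric series, we obtain for
$s\leq t$
\begin{equation*}
\E\big(u_z(s)^{-r}u_z(t)^q\big)
\leq\exp\Big(\frac{2\delta}{1-(3/4)^r}\Big)=(5/4)^r.
\end{equation*}
With \eqref{equbar}, this shows that, for $n$ large enough,
\begin{equation}\label{eqMom}
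\frac{\bar u(s')^r}{\bar u(t)^q}\,\E\big(u_z(s)^{-r}u_z(t)^q\big)
\leq(3/2)^r\qquad\text{for all }s'\text{ and all }s\leq t.
\end{equation}
By \eqref{eqh}, for $s<t$ we have $h_{s,t}(z,0)=0$ and
\begin{equation*}
h_{s,t}(z,1)=\frac{\bar u(s)\,u_z(t)}{\rho\,\bar u(t)\,u_z(s+1)},\qquad
\eta_s(\{(z,1)\})=\frac{\rho\,u_z(s+1)}{m^K\,\bar u(s)}.
\end{equation*}
Therefore, by \eqref{eqMom},
\begin{equation*}
\eta_s(h_{s,t}^q)=\rho^{-r}\,\frac{\bar u(s)^r}{\bar u(t)^q}\,
\E\big(u_z(s+1)^{-r}u_z(t)^q\big)\leq\kappa^r.
\end{equation*}

\emph{Extinction.} Assume that
\begin{equation}\label{eqN}
N\leq\frac{(\delta m)^\alpha}{3\rho}=\frac{2\kappa}9(\delta m)^\alpha.
\end{equation}
The right-hand side is at least $c_q\kappa\Phi_q(n)$. By \eqref{eqGate}, a
particle with label $z$ at time $z_k$ receives the mark $e=1$ with
conditional probability at most $1/(3N)$. Let ${\cal L}_k$ be the set of
labels $z$ such that some particle is in the state $(z,1)$ at time $z_k$.
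There are $m$ dates in $I_1$ and at most $N$ particles at each date, so
$\E|{\cal L}_1|\leq m/3$.

Particles with mark $0$ have no children. Thus a label
$z\notin{\cal L}_k$ is absent from the system after time $z_k$. If
$z\in{\cal L}_k$, at most $N$ particles carry the label $z$ at time
$z_{k+1}$. It follows that
\begin{equation*}
\PP(z\in{\cal L}_{k+1})\leq\tfrac13\,\PP(z\in{\cal L}_k).
\end{equation*}
If $Z^N_n>0$, some ancestral line has all its marks equal to $1$, and its
label belongs to ${\cal L}_K$. Summing over the labels, we conclude that
\begin{equation}\label{eqExt}
\PP(Z^N_n>0)\leq\E|{\cal L}_K|\leq m\,3^{-K}\leq1/n.
\end{equation}
By \eqref{eqL1}, $\E|Z^N_n/Z_n-1|\geq2-2/n\geq1$.
\end{proof}

\begin{remark}\label{remAny}
The proof of \eqref{eqExt} uses only two facts: at most $N$ particles make
each transition, and killed particles have no children. It thus applies to
every such selection rule, including rules which are biased or which use
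full knowledge of the model.
\end{remark}

\section{Approximation of small survival probabilities}\label{sec3}

From now on, $(X_t)_{t\geq0}$ is a right-continuous Markov process on
$E\cup\{\partial\}$, where $E$ is a Polish space and $\partial$ is an
isolated absorbing point. Its law from $x$ is denoted by $\PP_x$ and is
measurable in $x$. We denote by $\zeta$ the absorption time and we suppose
$X_0\in E$. Fix $T>0$, and assume that $p_t=\PP(\zeta>t)$ satisfies
$0<p_T<1$. For $0\leq u\leq t\leq T$, the analogues of \eqref{eqh} are
\begin{equation*}
\eta_u=\PP(X_u\in\cdot\,|\,\zeta>u),\qquad
h_{u,t}(x)=\frac{p_u}{p_t}\,\PP_x(\zeta>t-u).
\end{equation*}

The Fleming-Viot system consists of $N\geq2$ particles, started from
independent copies of $X_0$. They move as independent copies of $X$. When
one of them is absorbed, it restarts at once from the position of one of
the $N-1$ others, chosen uniformly. Let $J_t$ be the number of these jumps
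in $[0,t]$. As in \cite{V11}, we give the system the mass
\begin{equation*}
p^N_t=(1-1/N)^{J_t}.
\end{equation*}

\begin{hypothesis}\label{H3}
The following conditions hold, with $q>1$ and $\kappa\geq1$.
\begin{enumerate}
\item The map $(t,x)\mapsto\PP_x(\zeta>t)$ is continuous on
$[0,\infty)\times E$.
\item $J_T<\infty$ almost surely.
\item $\eta_u(h_{u,t}^q)\leq\kappa^{q-1}$ for all $0\leq u\leq t\leq T$.
\end{enumerate}
\end{hypothesis}

By the first condition, $\zeta$ has no atom in $[0,\infty)$. Hence $p_t$ is
continuous, and almost surely two particles are never absorbed together.

\begin{remark}
The first two conditions hold for uniformly elliptic diffusions with smooth
coefficients, killed at the boundary of a smooth bounded domain (see
\cite{GK,CDGR}, and \cite{V11} for drifted Brownian motions). The second
one is not automatic, even for Brownian motion in a bounded domain
\cite{LL}. The third one holds, for example, if $X_0$ follows a
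quasi-stationary distribution $\nu$ and $\PP_x(\zeta>t)\leq p_tV(x)$ for
all $t$ and $x$, with $\nu(V^q)\leq\kappa^{q-1}$.
\end{remark}

\begin{theorem}\label{th2}
Let $q>1$ and $n_T=\max(2,\lceil\log(1/p_T)\rceil)$.

(i) Under Hypothesis \ref{H3},
\begin{equation*}
\E\left|\frac{p^N_T}{p_T}-1\right|
\leq C_q\left(\frac{\kappa\,\Phi_q(n_T)}N\right)^\gamma.
\end{equation*}

(ii) There are a constant $\kappa=\kappa(q)$ and a sequence of pairs
$(X,T)$ with $p_T\to0$, which satisfy Hypothesis \ref{H3} for every $N$,
and for which $\E|p^N_T/p_T-1|\geq1$ whenever
$2\leq N\leq c_q\Phi_q(n_T)$.
\end{theorem}

In Subsection \ref{secFVup}, we cut $[0,T]$ into $n_T$ intervals on which
$p_t$ decreases by a bounded factor. The losses of mass within one interval
telescope, which allows us to treat the whole interval as one step of
Proposition \ref{prAbs}. In Subsection \ref{secFVlow}, we transfer the
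gates of Subsection \ref{secLow} to continuous time.

\subsection{Proof of Theorem \ref{th2} (i)}\label{secFVup}

As in Remark \ref{remMono}, we may assume $q\leq q_*$. Write $n=n_T$ and
choose $0=t_0<\dots<t_n=T$ with $p_{t_s}=p_T^{s/n}$, so that
$p_{t_s}\leq e\,p_{t_{s+1}}$. Let $\pi$ be the law of $X_{[0,T]}$ given
$\zeta>T$. A jumping particle takes over the past trajectory of the
particle it joins. This defines ancestral lines $\bar\xi^i_u$, and we set
\begin{equation*}
\pi^N=\frac{p^N_T}{Np_T}\sum_{i=1}^N\delta_{\bar\xi^i_T},\qquad
W_s=\frac{p^N_{t_s}}{p_{t_s}}.
\end{equation*}
For $0\leq s<j\leq n$ and for a path $x$, define
\begin{equation*}
h^*_{s,j}(x)=\frac{p_{t_s}}{p_{t_j}}\ \sup_{t_s\leq u\leq t_{s+1}}
\PP_{x_u}(\zeta>t_j-u),\qquad k_{s,j}=\frac2N\,h^*_{s,j},
\end{equation*}
where $\PP_\partial(\zeta>\cdot)=0$. The function of $u$ in the supremum is
right-continuous, so $h^*_{s,j}$ is measurable. It is bounded by $1/p_T$.

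\medskip
\emph{Proof of \eqref{eqC}.} Under $\pi$, the law of the path on
$[t_s,t_{s+1}]$ has the density
\begin{equation*}
\frac{p_{t_s}}{p_T}\,\PP_{X_{t_{s+1}}}(\zeta>T-t_{s+1})\leq h^*_{s,n}
\end{equation*}
with respect to its law under $\PP(\cdot\,|\,\zeta>t_s)$. In particular
$h^*_{s,n}>0$ $\pi$-almost surely. The process
$u\mapsto\PP_{X_u}(\zeta>t_j-u)$ is a right-continuous martingale. By
Doob's inequality,
\begin{equation*}
\pi\left(\frac{(h^*_{s,j})^q}{h^*_{s,n}}\right)
\leq\E\big((h^*_{s,j})^q\,|\,\zeta>t_s\big)
\leq(q')^q\Big(\frac{p_{t_s}}{p_{t_{s+1}}}\Big)^r
\eta_{t_{s+1}}\big(h^q_{t_{s+1},t_j}\big)\leq(q')^q(e\kappa)^r.
\end{equation*}
Thus \eqref{eqC} holds with $\varepsilon=2e\,(q')^{q'}\kappa/N$.

\medskip
\emph{Proof of \eqref{eqA} and \eqref{eqB}.} Fix $1\leq j\leq n$. Let
$f\geq0$ be a function of the path on $[0,T]$, which we may suppose bounded
by monotone convergence. Let $0\leq g\leq1$ be a function of the path on
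$[0,t_j]$. For a path $x$ on $[0,u]$, set
\begin{equation*}
F_u(x)=\frac{\E(f\one_{\zeta>T}\,|\,X_{[0,u]}=x)}{p_T}\quad(u\leq T),\qquad
H_u(x)=\frac{\E(g\one_{\zeta>t_j}\,|\,X_{[0,u]}=x)}{p_{t_j}}\quad(u\leq t_j),
\end{equation*}
where the path is continued with the law $\PP_{x_u}$. Both functions vanish
on absorbed paths. At a given stage of the construction, let $F^i$ and
$H^i$ be their values on the $i$-th ancestral line, let $\mu$ be the
current mass, and set
\begin{equation*}
S=\frac\mu N\sum_iF^i,\qquad
\Sigma=\frac{\mu^2}{N^2}\sum_{i\neq l}F^iH^l,\qquad
\Delta=\frac\mu N\sum_iF^iH^i.
\end{equation*}
These quantities are bounded.

We view the system as a sequence of steps of two kinds. A \emph{motion}
runs until the next absorption or the next time $t_s$. A \emph{jump}
replaces the absorbed particle and multiplies $\mu$ by $1-1/N$. The number
of steps is almost surely finite.

A motion preserves the conditional expectations of $F^i$, and of $F^iH^l$
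for $i\neq l$. To see this, continue up to time $T$ the $N$ independent
copies of $X$ used in the motion. At the end of the motion, their futures
are still conditionally independent, with the laws $\PP_x$ given by their
positions. If the motion ends at a time $t_s$, this is the Markov property.
If it ends with the absorption of one copy, this is the Markov property of
the other copies at a time which is independent of them. Therefore $F^i$
and $F^iH^l$ are conditional expectations of the same terminal variables at
both ends of the motion.

Consider now a jump. Just before it, $F$ and $H$ vanish on the absorbed
particle. The jump thus multiplies $\sum_iF^i$ by $N/(N-1)$ on average,
which compensates for the loss of mass. Hence $S$ is a bounded martingale
along the steps, and its final value is $\pi^N(f)$. In particular $\pi^N$
has mean $\pi$, and at each stage $S$ is the conditional expectation of
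$\pi^N(f)$. The jump adds on average
$\frac2{N-1}(\sum_iF^i)(\sum_lH^l)$ to $\sum_{i\neq l}F^iH^l$. In terms of
the values just before the jump, the conditional expectation of the new
value of $\Sigma$ is thus
\begin{equation}\label{eqJump}
\Big(1-\frac1N\Big)^2\Big(\frac{N+1}{N-1}\,\Sigma
+\frac2{N-1}\,\frac\mu N\,\Delta\Big)
\leq\Sigma+\frac2N\,\frac\mu N\,\Delta.
\end{equation}

Let $Y$ be the value of $\frac\mu N\sum_iH^i$ at time $t_j$. At that time
$SY=\Sigma+\mu\Delta/N$, while at time $0$ we have
$\E(\Sigma)\leq\pi(f)\E(H_0(X_0))$. Summing \eqref{eqJump} over the steps,
and using bounded and monotone convergence, we get
\begin{equation}\label{eqSum}
\E\big(\pi^N(f)Y\big)\leq\pi(f)\,\E(H_0(X_0))
+\frac2N\,\E\Big(\sum_{\text{jumps before }t_j}\frac\mu N\,\Delta\Big)
+\frac1N\,\E\big(p^N_{t_j}\Delta_{t_j}\big).
\end{equation}
For $u\in[t_s,t_{s+1}]$ and $s<j$, we have
$H_u(x)\leq h^*_{s,j}(\tilde x)/p_{t_s}$ for every continuation $\tilde x$
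of $x$. The martingale property of $S$, applied to the function
$fh^*_{s,j}$, shows that $\Delta$ is then at most the conditional
expectation of $\pi^N(fh^*_{s,j})/p_{t_s}$ given the current stage. We may
thus replace $\Delta$ by $\pi^N(fh^*_{s,j})/p_{t_s}$ in \eqref{eqSum}.

Now $\mu/N$ is exactly the mass lost at the jump. Its sum over the jumps in
$(t_s,t_{s+1}]$ is $p^N_{t_s}-p^N_{t_{s+1}}$. We group the last term of
\eqref{eqSum} with the interval $s=j-1$ and obtain
\begin{equation*}
\E\big(\pi^N(f)Y\big)\leq\pi(f)\,\E(H_0(X_0))
+\sum_{s<j}\E\big(\pi^N(fk_{s,j})W_s\big).
\end{equation*}
For $g=1$, we have $Y=W_j$ and $\E(H_0(X_0))=1$, which is \eqref{eqA}. For
$j=n$ and $g=f$, we have $Y=\pi^N(f)$ and $\E(H_0(X_0))=\pi(f)$, which is
\eqref{eqB}. Proposition \ref{prAbs} completes the proof.\qed

\subsection{Proof of Theorem \ref{th2} (ii)}\label{secFVlow}

\begin{proof}[Proof for $q\geq q_*$]
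Let $E$ be a single point, with absorption at rate $1$. Then $\kappa=1$,
$p_T=e^{-T}$ and $J_T$ is a Poisson variable with mean $NT$. Since
$1-\sqrt{1-x}\geq x/2+x^2/8$ on $[0,1]$,
\begin{equation*}
\E\sqrt{p^N_T/p_T}=\exp\Big(\frac T2-NT\big(1-\sqrt{1-1/N}\big)\Big)
\leq e^{-T/(8N)}.
\end{equation*}
For $N\leq T/8$, the result follows from \eqref{eqL1}.
\end{proof}

\begin{proof}[Proof for $q<q_*$]
Take the model with gates of Subsection \ref{secLow}, with $\rho=3/4$ and
$n$ large. Let $T=n$ and let $R>0$. The state of $X$ consists of a uniform
label $z$, a clock and a status, which is either \emph{sound} or
\emph{doomed}. The process starts sound. At time $s+1/2$, for
$0\leq s<n$, a sound process remains so with probability $\theta_z(s)$, and
otherwise becomes doomed for ever. Only doomed states are killed, at rate
$R$. We let the clock take its values in the topological disjoint union of
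the intervals $[0,\frac12),[\frac12,\frac32),\dots,[n-\frac12,\infty)$.
The first condition of Hypothesis \ref{H3} is then clear, and the second
one holds because the killing rate is bounded.

At an integer time, the process is doomed and alive with probability at
most $e^{-R/2}$. Therefore, for integers $s\leq t\leq n$ and $R\to\infty$,
\begin{equation*}
p_s\to\rho^s\bar u(s),\qquad
\eta_s(h_{s,t}^q)\to\frac{\bar u(s)^r}{\bar u(t)^q}\,
\E\big(u_z(s)^{-r}u_z(t)^q\big).
\end{equation*}
By \eqref{equbar} and \eqref{eqMom}, we can fix $R$ so large that
$\eta_s(h_{s,t}^q)\leq2^r$ and $p_{s+1}\geq p_s/2$ at integer times, that
$1/2\leq p_n/\rho^n\leq2$, and that $e^{-R/2}\leq p_n/4$.

Let now $u\leq t$ be real, and set $u'=\lceil u\rceil$ and
$t'=\lfloor t\rfloor$. If $u'>t'$, then $h_{u,t}\leq p_u/p_t\leq2$.
Otherwise, the Markov property at time $u'$ and Jensen's inequality give
\begin{equation*}
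\eta_u(h_{u,t}^q)\leq\Big(\frac{p_u}{p_{u'}}\Big)^r
\Big(\frac{p_{t'}}{p_t}\Big)^q\eta_{u'}(h_{u',t'}^q)\leq2^{3q-2}.
\end{equation*}
So Hypothesis \ref{H3} holds with $\kappa^{q-1}=2^{3q-2}$.

Let $N$ satisfy \eqref{eqN}. At each time $s+1/2$, at most $N$ sound
particles draw their status, and all the ancestors of a sound particle are
sound. The proof of \eqref{eqExt} applies (see Remark \ref{remAny}). With
probability at least $1-1/n$, all the particles are therefore doomed at
time $n-1/2$. On this event, the number of jumps in $(n-1/2,n]$ is
conditionally Poisson with mean $NR/2$, so the conditional expectation of
$p^N_n$ is at most $e^{-R/2}$. Hence
\begin{equation*}
\E\big((p^N_n/p_n)\wedge1\big)\leq\frac1n+\frac{e^{-R/2}}{p_n}\leq\frac12,
\end{equation*}
and \eqref{eqL1} gives $\E|p^N_n/p_n-1|\geq1$. Finally
$n_T=n\log(4/3)+O(1)$, so \eqref{eqN} holds for all
$N\leq c_q\Phi_q(n_T)$.
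\end{proof}

\end{document}
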